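\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\begin{document}
\title{A lower bound theorem for $d$-polytopes with linearly many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge1$ and $c\ge2$. We determine the minimum number of $k$-faces of a $d$-polytope with $n$ vertices and at least $d+3$ facets, for all but boundedly many $n$ between $cd$ and $(c+1)d$. The number of exceptions does not depend on $d$. Earlier exact results of this kind stop at $3d-1$ vertices.

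For every $c$ the minimum is attained by one of two truncations of a triplex. For $c\ge3$ they change places when the fractional part of $n/d$ is about $1-2^{-1/k}$. In the last third of each range, the theorem holds for all $k$ at once.
\end{abstract}
\maketitle

\section{Introduction}

We write $f_k(P)$ for the number of $k$-faces of a polytope $P$, $T(m)$ for the $m$-simplex, and $x_+$ for $\max(x,0)$.

Gr\"unbaum \cite[Sec.~10.2]{Gru} asked how few $k$-faces a $d$-polytope with $n$ vertices can have. For $n=d+s\le 2d$ he conjectured the answer
\begin{equation}\label{eq:triplex}
\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}.
\end{equation}
This is the number of $k$-faces of the \emph{$(s,d-s)$-triplex}, the $(d-s)$-fold pyramid over $T(1)\times T(s-1)$. After partial results in \cite{PUY}, Xue \cite{Xue21} proved the conjecture.

Beyond $2d$ vertices one sets aside the polytopes with $d+2$ facets. These are multifold pyramids over products of two simplices, and their face numbers are known \cite{McM}. For the remaining polytopes, the minimum was found for $n=2d+1$ in \cite{PY,Xue24}, for $n=2d+2$ in \cite{PTY}, and for $n\le3d-1$ by Pineda-Villavicencio and Wang \cite{PW}. The last paper conjectures that between $3d$ and $4d-4$ vertices two constructions take turns as minimisers.

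Simple polytopes give little guidance for larger $n$. Their face numbers are understood, but they miss most values of $n$ that are linear in $d$ \cite{BLi}. Hinman's bounds \cite{Hin} hold for all polytopes, but they are tight only for special parameters.

We treat every linear range at once. Given $c\ge2$, put $s:=n-c(d-1)-2$ and $s':=n-c(d+2-c)$, and define
\begin{align*}
\alpha_k(n,d)&:=\binom{d+1}{k+1}+c\binom{d}{k+1}-\binom{d-s}{k+1},\\
\beta_k(n,d)&:=\sum_{i=0}^{c-1}\left[\binom{d+1-i}{k+1}-\binom{i}{k+1}\right]+\binom{d}{k+1}-\binom{d-s'}{k+1}.
\end{align*}

\begin{theorem}\label{thm:main}
For all integers $c\ge2$ and $k\ge1$ there is a constant $K$ with the following property. If
\[cd+K\le n\le(c+1)d-K,\]
then the minimum number of $k$-faces of a $d$-polytope with $n$ vertices and at least $d+3$ facets is exactly
\[\min\{\alpha_k(n,d),\ \beta_k(n,d)\}.\]
If also $n\ge(c+\frac23)d$, then $K$ can be chosen to depend on $c$ alone, and the conclusion holds for every $1\le k\le d-1$.
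\end{theorem}

Together with \cite{McM}, this answers Gr\"unbaum's question for these $n$. For $c=3$ the two functions count the faces of the two constructions proposed in \cite{PW}, so we confirm that conjecture within the range of the theorem. If $k$ and $c$ are fixed and $n/d\to c+x$ with $0<x<1$, then
\[\beta_k-\alpha_k=\binom{c-1}{2}\bigl(2(1-x)^k-1+o(1)\bigr)\frac{d^k}{k!}.\]
For $c\ge3$ the minimiser therefore changes at $x=1-2^{-1/k}$, whatever the value of $c$.

The proof has three parts. In Section~\ref{sec:h} we attach to every polytope a filtration of the functions on its vertices. It plays the role of the $h$-vector, and it bounds the face numbers from below. In Section~\ref{sec:any} we estimate this filtration by induction on facets, for any number of vertices; this already recovers the main inequalities of \cite{Xue21} and \cite{PW}. In Section~\ref{sec:main} we show that a polytope which could beat $\beta_k$ splits into $c$ blocks joined by prisms, and we use the blocks to make the estimate exact.

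Several ingredients come from elsewhere. The rational functions that we use are those of Warren \cite{War}; see also \cite{KR}. For simple polytopes the filtration is the familiar one from equivariant localisation \cite{Bri,GZ}. Its embedding in intersection cohomology follows an idea of Bj\"orner and Ekedahl \cite{BE}; Kim and Venkatesh \cite{KV} prove a related injectivity statement for toric varieties. Splitting a set of vertices by a facet is the device of \cite{Xue21}. The derivations in Lemma~\ref{lem:outside} come from the proof of the Grauert--M\"ulich theorem \cite{OSS}. Blocks joined by concurrent edges appear in work on decomposable polytopes, such as \cite{WY}.

\section{The two minimisers}\label{sec:min}

The $(s+1,d-s-1)$-triplex has $d+s+1$ vertices and $d+2$ facets. The $2s+2$ vertices of its prism are simple.

Suppose that a face $T(m-1)$ of a $d$-polytope has only simple vertices. Truncating it replaces it by a facet $T(m-1)\times T(d-m)$ with simple vertices. For every $k\ge0$, this raises $f_k$ by
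\[\sum_{i=1}^{m}\left[\binom{d+1-i}{k+1}-\binom{i}{k+1}\right].\]
Combined with \eqref{eq:triplex}, this gives two polytopes with $n$ vertices in the range of Theorem~\ref{thm:main}.
\begin{enumerate}[{\rm (i)}]
\item Truncate $c-1$ simple vertices, one after another, starting from the $(s+1,d-s-1)$-triplex. The result has $d+c+1$ facets and $\alpha_k(n,d)$ $k$-faces.
\item Truncate a face $T(c-2)$ of the prism in the $(s'+1,d-s'-1)$-triplex. The result has $d+3$ facets and $\beta_k(n,d)$ $k$-faces.
\end{enumerate}
It remains to prove the lower bound.

\section{An $h$-vector for general polytopes}\label{sec:h}

Let $P$ be a $d$-polytope with vertex set $V$ and $n$ vertices. Place it in an affine hyperplane of $\R^{d+1}$ that misses the origin. We regard vectors of $\R^{d+1}$ as linear forms on the dual space, and write $\widehat G$ for the linear span of a face $G$. For $G\neq\emptyset$, put
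\[\Omega_G(\lambda):=\int_{\operatorname{cone}G}\exp(-\lambda(x))\,dx.\]
We use three standard properties. The first follows by triangulating $G$, the second by integrating by parts, and the third from the injectivity of the Laplace transform.
\begin{enumerate}[{\rm (O1)}]
\item $\Omega_G=\adj_G/\prod_{v\in V\cap G}v$, where $\adj_G\in\Sym\widehat G$ is homogeneous of degree $f_0(G)-\dim G-1$. The residue along a vertex $v$ of $G$ is a nonzero multiple of the function $\Omega_{G/v}$ of the vertex figure.
\item If $\dim G\ge1$ and $\xi\in\widehat G$, then $\xi\,\Omega_G$ is a real linear combination of the functions $\Omega_E$ of the facets $E$ of $G$.
\item The functions $\Omega_F$ of the facets of a polytope are linearly independent over $\R$.
\end{enumerate}

Restrict everything to a generic line $\lambda=a-tb$. The coordinates of $a$ and $b$ are indeterminates, and we work over $\K=\R(a,b)$. When convenient, we give them generic real values with $b>0$ on $P$. A nonzero vector $u$ becomes a linear polynomial in $t$ with root $t_u=a(u)/b(u)$. A polynomial $g(t)$ is also viewed as the function $v\mapsto g(t_v)$ on $V$.

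Let $\omega_G\in\K^V$ be the vector of residues of $\Omega_G$ at the points $t_v$. It determines $\Omega_G$ on the line. In the chart $b=1$, the entry $\omega_G(v)$ is the Laplace transform at $a$ of the tangent cone of $G$ at $v$, up to a factor independent of $v$. So $\omega_G(v)\ne0$ exactly when $v\in G$. As a function of $a$, it has poles exactly along the hyperplanes $t_v=t_w$, where $vw$ is an edge of $G$.

Define
\[\F_j:=\spn\{\omega_G:\codim G=j\},\qquad \PP_e:=\F_{d-1-e}^{\perp},\]
with $\F_{-1}=0$, and put
\[\delta_j:=\dim\F_j,\qquad p_e:=\dim\PP_e=n-\delta_{d-1-e},\qquad h_e:=p_e-p_{e-1}.\]
By (O2), $\F_j+t\F_j\subseteq\F_{j+1}$. Hence $\phi\in\PP_e$ if and only if
\begin{equation}\label{eq:moments}
\sum_{v}\phi(v)\,t_v^{\,i}\,\omega_G(v)=0\quad\text{for all faces $G$ and all }0\le i<\dim G-e.
\end{equation}
The space $\PP_0$ consists of the constants. The space $\PP_e$ contains the polynomials of degree at most $e$, since $\Omega_G$ vanishes to order $\dim G+1$ at $t=\infty$. Restriction to a face $G$ maps $\PP_e$ into $\PP_e(G)$. Finally, \eqref{eq:moments} and the Vandermonde determinant give the following.
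\begin{enumerate}[{\rm (V)}]
\item If $\phi\in\PP_e$ does not vanish on all of $G$, then it is nonzero at more than $\dim G-e$ vertices of $G$.
\end{enumerate}

\begin{lemma}\label{lem:fk}
For $1\le k\le d-1$,
\[f_k(P)\ge\sum_{e=0}^{d}h_e\binom ek=\sum_{e=0}^{d-1}(n-p_e)\binom{e}{k-1}.\]
\end{lemma}
\begin{proof}
Choose faces $G_1,\dots,G_n$ whose vectors $\omega_{G_i}$ form a basis of $\K^V$, greedily by decreasing dimension. Then $h_e$ of them have dimension $e$.

Restrict $\lambda$ to a generic $(k+2)$-dimensional subspace $U$ containing $b$. Multiply each $\Omega_{G_i}$ by each of the $\binom{\dim G_i}{k}$ monomials of degree $\dim G_i-k$ in the $k+1$ coordinates of $U/\R b$. These monomials are constant on each line $a-tb$, so the products are linearly independent over $\R$.

If $\dim G>k$, then every linear form on $U$ is the restriction of a vector of $\widehat G$. By repeated use of (O2), every product therefore lies in the span of the $f_k(P)$ functions $\Omega_E|_U$ with $\dim E=k$. The equality is summation by parts.
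\end{proof}

\begin{lemma}\label{lem:alg}
The following hold.
\begin{enumerate}[{\rm (i)}]
\item $\PP_e\PP_{e'}\subseteq\PP_{e+e'}$ and $\omega_P\PP_j\subseteq\F_j$.
\item Let $\psi_v\in\Sym\R^{d+1}$, for $v\in V$, be homogeneous of degree $e$. Suppose that $\psi_v-\psi_w$ lies in the ideal $(v,w)$ for every edge $vw$. Then $v\mapsto\psi_v(a-t_vb)$ belongs to $\PP_e$.
\item If $P$ is simple, then $(h_e)$ is its $h$-vector, and $t:\F_{j-1}/\F_{j-2}\to\F_j/\F_{j-1}$ has maximal rank.
\item $h_e\le h_{e+1}$ for $e<d/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in the chart $b=1$. Take a simple polytope $S$ whose normal fan refines that of $P$, and let $\pi:V(S)\to V$ be the induced map.

A piecewise polynomial on the normal fan of $S$ attaches a polynomial to each vertex of $S$, and we evaluate it at $a$. Let $\mathcal A_e$ be the space of functions on $V(S)$ obtained in this way from degree at most $e$. We use the localisation description of the cohomology ring of $S$ \cite{Bri}. That ring is the associated graded ring of $(\mathcal A_e)$, and it is spanned by the classes of faces. The function $\omega_G/\omega_S$ represents the class of $G$, and summation against $\omega_S$ gives the Poincar\'e pairing. Thus $\F_j(S)=\omega_S\mathcal A_j$ and $\PP_e(S)=\mathcal A_e$. With the hard Lefschetz theorem, this proves (iii).

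Now let $\varepsilon\to0$ in $P+\varepsilon S$. The tangent cones, and hence the residues, do not change. For a face $G$, the function $\Omega_G$ tends to that of the limiting face if the dimension is preserved, and to zero otherwise. Every face of $P$ is a limit of the first kind. So summation over the fibres of $\pi$ maps $\F_j(S)$ onto $\F_j$, and it maps $\omega_S$ to $\omega_P$. Dually,
\[\PP_e=\{\phi:\phi\circ\pi\in\mathcal A_e\}.\]
This gives (i). It also gives (ii), because the polynomials $a\mapsto\psi_v(a-t_vb)$ agree on the walls $t_v=t_w$ of the normal fan of $P$.

For (iv) we use two results on the combinatorial intersection cohomology $IH$ of the normal fan of $P$, with degrees halved.
\begin{itemize}
\item The intersection cohomology sheaf is a direct summand, containing the section $1$, of the direct image of the sheaf of piecewise polynomials on a simplicial refinement \cite{BBFK,BLu}.
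\item The $(d-2e)$th power of the support function of $P$ maps $IH^e$ isomorphically onto $IH^{d-e}$ \cite{Karu}.
\end{itemize}
Evaluating the first statement at $a$ gives a filtered direct summand of the space of functions on $V(S)$, with associated graded space $IH$. As it comes from a sheaf, this summand is the direct sum of its parts supported on the fibres of $\pi$. It contains $1$, so it contains every $\phi\circ\pi$. Hence $\bigoplus_e\PP_e/\PP_{e-1}$ embeds in $IH$, with $t$ acting as the support function. The second statement shows that $t$ is injective in degrees $e<d/2$.
\end{proof}

For $X\subseteq V$, let $\delta_j(X)$ be the dimension of the restriction of $\F_j$ to $X$. A superscript $F$ means that a quantity is computed in the polytope $F$.

\begin{lemma}\label{lem:facet}
Let $X\subseteq V$, let $F$ be a facet, and let $0\le j\le d-1$. Then
\begin{enumerate}[{\rm (i)}]
\item $\delta_j(X)\ge\min(|X|,j+1)$;
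\item $\delta_j(X)\ge\delta_j(X\setminus F)+\delta^F_{j-1}(X\cap F)$;
\item $\delta_j(X)\ge\delta^F_j(X\cap F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use the vectors $t^i\omega_P$ with $i\le j$. For (ii), note that $\F^F_{j-1}$ lies in $\F_j$ and vanishes outside $F$.

For (iii), let $E$ have codimension $j$ in $F$. Choose a face $G\not\subseteq F$ having $E$ as a facet; it has codimension $j$ in $P$. Let $\mu$ be a functional that is nonnegative on $P$ and vanishes exactly on $F$, and replace $a$ by $a+N\mu$. Triangulating the tangent cones shows that, as $N\to\infty$, the restriction of $N\omega_G$ to $F$ tends to a nonzero multiple of $\omega_E$. Rank cannot increase in a limit.
\end{proof}

\section{Lower bounds for any number of vertices}\label{sec:any}

From now on, \textbf{$j$ and $e$ are nonnegative integers with $j+e=d-1$}. Put
\[W_c(j):=\sum_{i=0}^{c}(j+1-i)_+,\qquad W_{-1}:=0,\qquad U_c(j):=W_{c-1}(j)+j.\]

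\begin{proposition}\label{prop:W}
Let $c\ge0$ and $X\subsetneq V$. If $|X|-\delta_j(X)>ce$, then $\delta_j(X)\ge W_c(j)$. In particular, if $p_e>ce+1$, then $\delta_j\ge W_c(j)$.
\end{proposition}
\begin{proof}
We use induction on $d$ and then on $|X|$. The cases $c=0$ and $j=0$ follow from Lemma~\ref{lem:facet}(i). If $e=0$, the hypothesis cannot hold, because $\PP_0$ consists of the constants. So let $c,j,e\ge1$.

Choose a facet $F$ containing an edge from $X$ to $V\setminus X$. Put $X_1=X\setminus F$ and $X_2=X\cap F$. Then $X_1\subsetneq X$ and $X_2\subsetneq V(F)$.

If $|X_1|\le c$, then Lemma~\ref{lem:facet}(iii) gives $|X_2|-\delta^F_j(X_2)>c(e-1)$. By induction, $\delta_j(X)\ge\delta_j^F(X_2)\ge W_c(j)$.

Suppose that $|X_1|>c$, and put
\[c_1=\left\lceil\frac{|X_1|-\delta_j(X_1)}{e}\right\rceil,\qquad c_2=\left\lceil\frac{|X_2|-\delta^F_{j-1}(X_2)}{e}\right\rceil.\]
Lemma~\ref{lem:facet}(ii) gives $c_1+c_2\ge c+1$. If $c_1=0$, then the same lemma and induction give
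\[\delta_j(X)\ge|X_1|+W_c(j-1)\ge W_c(j).\]
If $c_1\ge1$, they give $\delta_j(X)\ge W_{c_1-1}(j)+W_{c_2-1}(j-1)\ge W_c(j)$.

For the last statement, take $X=V\setminus\{v\}$. We have $\delta_j(X)=\delta_j$, since the entries of each vector of $\F_j$ sum to zero.
\end{proof}

We improve this bound for polytopes with at least $d+3$ facets. This needs two lemmas.

\begin{lemma}\label{lem:outside}
Suppose that $P$ has at least $d+3$ facets. Let $F$ be a facet, $R=V\setminus F$, and $j\ge1$. If $\delta_j(R)<|R|$, then $\delta_j(R)\ge j+2$.
\end{lemma}
\begin{proof}
Suppose not. Then $|R|\ge j+2\ge3$, and $\F_j$ restricts on $R$ to $\omega_P$ times the polynomials of degree at most $j$. Let $F'$ be a facet. Since $t^i\omega_{F'}\in\F_j$ for $i<j$, the function $\omega_{F'}/\omega_P$ agrees on $R$ with a polynomial $g\in\K[t]$ of degree at most one. So $\Omega_{F'}-g\Omega_P$ has no pole at $t_w$ for $w\in R$.

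Let $D$ be one of the derivations $t\,\partial_{a_i}+\partial_{b_i}$ and $\partial_t+\sum_ib_i\partial_{a_i}$. It kills $\lambda=a-tb$ and preserves regularity at $t_w$. Hence $(Dg)\Omega_P$ is regular at each $t_w$ with $w\in R$. The polynomial $Dg$ has degree at most two and at least three roots, so $Dg=0$.

It follows that $g$ is a function of $\lambda$ alone. It is affine on a generic line and homogeneous of degree one, so it is a vector $\xi_{F'}\in\R^{d+1}$.

At least $d+2$ facets differ from $F$, and their vectors $\xi_{F'}$ are linearly dependent. Thus some nontrivial real combination of their functions $\Omega_{F'}$ has no pole along any $w\in R$. By (O1), and (O3) for the vertex figure $P/w$, every facet containing $w$ has coefficient zero. Every facet other than $F$ meets $R$, a contradiction.
\end{proof}

A $(d-1)$-polytope $F$ with $d+1$ facets is a multifold pyramid, possibly $0$-fold, over a product $T(m-1)\times T(m'-1)$ with $2\le m\le m'$ \cite{McM}. We call this product the \emph{core} of $F$. A facet of $F$ is a \emph{core facet} if $F$ is not a pyramid over it. A core facet misses at least $m$ vertices of $F$.

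\begin{lemma}\label{lem:core}
Let $F$ be as above, let $j\ge1$, and suppose that $p^F_e>(c-1)e+1$. Then $m\ge c$ and
\[\dim\bigl(\F^F_{j-1}+t\F^F_{j-1}\bigr)\ge\delta^F_{j-1}+\min(j,c).\]
\end{lemma}
\begin{proof}
Form a pyramid over a polytope $G$ with apex $v$. By (O2), for each $i\le\dim G$ this divides by $v$ the span of the functions $\Omega_E$ with $\codim E=i$.

By Lemma~\ref{lem:alg}(iii), the differences $\delta^F_i-\delta^F_{i-1}$ are therefore
\[1,2,\dots,m,\dots,m,\dots,2,1,\]
followed by ones, and $t$ has maximal rank between consecutive quotients. By hypothesis, some difference with $i\ge j$ is at least $c$. Hence $m\ge c$, and the differences with $i=j-1$ and $i=j$ are both at least $\min(j,c)$.
\end{proof}

\begin{proposition}\label{prop:U}
Let $c\ge2$, and suppose that $P$ has at least $d+3$ facets. If $p_e>ce+1$, then $\delta_j\ge U_c(j)$.
\end{proposition}
\begin{proof}
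We use induction on $d$, and may assume that $j,e\ge1$. For a facet $F$, put $R=V\setminus F$, $r=|R|$, and
\[c_1=\left\lceil\frac{r-\delta_j(R)}{e}\right\rceil,\qquad c_2=\left\lceil\frac{p_e^F-1}{e}\right\rceil\ge1.\]
By Lemma~\ref{lem:facet}(ii) and Proposition~\ref{prop:W},
\begin{gather*}
\delta_j\ge\delta_j(R)+\delta_{j-1}^F,\qquad c_1+c_2\ge c+1,\\
\delta_j(R)\ge W_{c_1-1}(j),\qquad\delta^F_{j-1}\ge W_{c_2-1}(j-1).
\end{gather*}
If some facet has $c_1\ge2$, these inequalities give $\delta_j\ge U_c(j)$. So assume that every facet has $c_1\le1$, and hence $c_2\ge c$.

\smallskip
\textbf{Case 1.} Some facet $F$ has at least $d+2$ facets, or $c=2$ and some facet $F$ has $c_1=1$.

Suppose that $c_1=1$. Then $\delta^F_{j-1}\ge U_{c-1}(j-1)$; this follows by induction if $c\ge3$, and from $U_1=W_1$ if $c=2$. Lemma~\ref{lem:outside} now gives $\delta_j\ge j+2+U_{c-1}(j-1)=U_c(j)$.

If $c_1=0$ and $r>c$, then induction gives $\delta_j\ge r+U_c(j-1)\ge U_c(j)$.

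If $c_1=0$ and $r\le c$, then $p^F_{e-1}>c(e-1)+1$ by Lemma~\ref{lem:facet}(iii). Induction gives $\delta_j\ge\delta^F_j\ge U_c(j)$.

\smallskip
\textbf{Case 2.} Case 1 does not apply.

Now every facet has $c_2\ge3$, so it is not a simplex and has exactly $d+1$ facets. By Lemma~\ref{lem:core}, its core has $m\ge c_2\ge\max(c,3)$. In particular, any two of its own facets are adjacent.

It suffices to find a facet $F$ for which $\delta_j-\delta^F_{j-1}$ is at least
\begin{equation}\label{eq:need}
\begin{cases}
\min(j+1,c)+\min(j,c)&\text{if }c_1=0,\\
\min(j+1,c)+j&\text{if }c_1=1.
\end{cases}
\end{equation}
Indeed, these numbers are $U_c(j)-W_c(j-1)$ and $U_c(j)-W_{c-1}(j-1)$.

Call a facet \emph{good} if $c_1=1$ or $r>c$. Good facets exist: if every facet has $c_1=0$, then every core has $m>c$, and the neighbour of a facet across one of its core facets is good. Let $F$ be a good facet whose core has the least dimension.

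Since $F$ has only $d+1$ neighbours, some facet is at distance two from it. Hence $F$ contains a face of codimension three in $P$ whose link is a polygon with at least four sides. Let $F_1$ and $F_2$ be the neighbours of $F$ around this face. The sets $F_1\cap R$ and $F_2\cap R$ are disjoint and nonempty.

\emph{Subcase 2.1.} For $i=1,2$, the ridge $F\cap F_i$ is a core facet of $F_i$.

Then $R\cap F_1$ and $R\setminus F_1$ both have at least $c$ elements. If $c_1=0$, then $\delta_j(R)=r\ge2c$, which suffices. If $c_1=1$, then Lemma~\ref{lem:facet} gives
\[r>\delta_j(R)\ge\min(j+1,|R\setminus F_1|)+\min(j,|R\cap F_1|).\]
So the first minimum equals $j+1$ or the second equals $j$. Either way, \eqref{eq:need} is reached.

\emph{Subcase 2.2.} One of the neighbours, say $F_1$, is a pyramid over $G=F\cap F_1$, with apex $v'$.

Suppose that $G$ is a core facet of $F$. Then $F_1$ misses at least $c$ vertices of $F$ and a vertex of $F_2\cap R$. So $F_1$ is good and has a smaller core than $F$, against our choice. Hence $F$ is also a pyramid over $G$, with some apex $v$.

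Let $M$ be the span of the functions $\Omega_E$ with $E$ of codimension $j-1$ in $G$. As spaces of rational functions of $t$,
\[\F^F_{j-1}+\F^{F_1}_{j-1}=\frac Mv+\frac M{v'}=\frac{M+tM}{vv'}.\]
By Lemma~\ref{lem:core}, this space has dimension at least $\delta^F_{j-1}+\min(j,c_2)$. Its residue vectors vanish on $R\setminus\{v'\}$, so
\[\delta_j-\delta^F_{j-1}\ge\min(j,c_2)+\delta_j(R\setminus\{v'\}).\]
If $c_1=1$, then $r\ge j+2$ and the last term is at least $j+1$. If $c_1=0$, then it equals $r-1\ge c$. In both cases \eqref{eq:need} is reached.
\end{proof}

\begin{remark}
For $n=d+s\le2d$, Proposition~\ref{prop:W} with $c=1$ gives $\delta_j\ge j+1+\min(j,s-1)$. With Lemma~\ref{lem:fk}, this is the bound \eqref{eq:triplex}. For $n=2d+s\le3d-1$, Proposition~\ref{prop:U} with $c=2$ gives $\delta_j\ge2j+1+\min(j,s)$, which is the inequality of \cite{PW}.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

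We begin with an overview. Proposition~\ref{prop:U} falls short of $\beta_k$ by at most $\binom c2$ in each $p_e$. We show that a polytope which uses this slack has $p_e$ close to $ce$ for bounded $e$. The functions in $\PP_e$ are then given by $c$ polynomials, one on each of $c$ blocks of vertices. From the way the blocks meet, we deduce that every unit saved at small $e$ is paid for at large $e$.

\subsection{Large simplices and prisms}

Fix an integer $L\ge3$. A simplex face is \emph{large} if it has at least $L$ vertices. A \emph{large prism} is a face $T(x-1)\times T(1)$ with $x\ge L$. The spans of its lateral edges share a vector $u$, its \emph{apex}, which is defined up to scaling and is not a vertex of $P$.

\begin{lemma}\label{lem:edge}
Let $n\le Cd$, where $d$ is large in terms of $C$ and $L$. For each edge $vw$ there is a sequence of large simplices, the first containing $v$ and the last containing $w$, with the following property. Any two consecutive simplices share at least $L$ vertices, or they are the bases of a large prism with apex in $\spn(v,w)$.
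\end{lemma}
\begin{proof}
Choose a flag $vw=G_1\subset\dots\subset G_d$ for which $(f_0(G_2),f_0(G_3),\dots)$ is lexicographically least. Put $R_i=V(G_i)\setminus V(G_{i-1})$.

The second face between $G_{i-1}$ and $G_{i+1}$ adds a subset of $R_{i+1}$ to $G_{i-1}$. By minimality, $|R_i|\le|R_{i+1}|$. If equality holds, then exchanging the two faces gives another minimal flag, in which $R_i$ and $R_{i+1}$ are swapped.

Since $|R_i|\le2C$ for $i\le d/2$, there are $2L$ consecutive sets of equal size. Call them $Y_1,\dots,Y_{2L}$, and let them lead from the face $G$ to the face $H$. By repeated swaps, for each $l$ some facet of $H$ misses exactly $Y_l$. Hence
\[\widehat H=\widehat G\oplus\bigoplus_l\R y_l,\qquad Y_l\subset\widehat G+\R_{>0}\,y_l,\]
for suitable vectors $y_l$. So each functional on $\widehat G$ that is nonnegative on $G$ has a unique extension to $\widehat H$ with minimum zero on every $Y_l$. The zero set of this extension in $H$ is a face.

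Apply this to a generic functional exposing the edge $vw$ in $G$. Passing to the resulting face, we may assume that $G=vw$.

For $\theta\in[0,1]$, now apply it to the functional with values $\theta$ at $v$ and $1-\theta$ at $w$. Call the resulting face $H_\theta$. Then $H_0$ is a simplex containing $v$, and $H_1$ is a simplex containing $w$. For $0<\theta<1$, the face $H_\theta$ takes one or two vertices from each $Y_l$. If it takes two, their span contains $u_\theta=(1-\theta)v-\theta w$.

Thus $H_\theta$ is a simplex with $2L$ vertices for all but finitely many $\theta$. At an exceptional $\theta\in(0,1)$, suppose that $x$ of the sets contribute two vertices. The simplices just before and just after $\theta$ share $2L-x$ vertices. If $x>L$, they contain the two bases of a large prism with apex $u_\theta$.
\end{proof}

\subsection{Blocks}

For an integer $A$, put $s_A:=n-c(d+1)+2A$.

\begin{proposition}\label{prop:blocks}
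Let $c\ge2$, $B\ge3$ and $\ell=c^2B$, and let $K$ be large in terms of $c$ and $B$. Suppose that $cd+K\le n\le(c+1)d-K$, that $p_B\ge c(B+1)-B$, and that $p_\ell=c(\ell+1)-A$ with $A\ge0$. Then
\begin{enumerate}[{\rm (i)}]
\item $\delta_j\ge p_j+j$ for $0\le j\le\ell$;
\item $\delta_j\ge c(j+1)-A+\min(j,s_A)$ for $\ell\le j\le d-1-\ell$.
\end{enumerate}
\end{proposition}

The proof occupies this subsection. Note that $d\ge2K$, and take $L=\ell+4c+6$.

For $i\le\ell$, a function in $\PP_i$ agrees on a large simplex with a unique polynomial of degree at most $i$, by Lemma~\ref{lem:alg}(iii). The \emph{type} of a large simplex is the resulting linear map $\PP_B\to\K[t]$. Simplices that share $L$ vertices have the same type. By Lemma~\ref{lem:edge}, every vertex lies in a large simplex.

\begin{claim}\label{cl:types}
There are exactly $c$ types.
\end{claim}
\begin{proof}
A function in $\PP_B$ is determined by its images under the types. Since $p_B>(c-1)(B+1)$, there are at least $c$ types.

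Suppose that there are $c+1$ distinct types, and choose $\phi\in\PP_B$ with distinct images under them. The functions $t^l\phi^i$ with $i\le c$ and $l+iB\le\ell$ lie in $\PP_\ell$, by Lemma~\ref{lem:alg}(i). They are linearly independent, because a nonzero polynomial of degree at most $c$ over $\K[t]$ cannot have $c+1$ roots. Their number is $(c+1)(\ell+1)-B\binom{c+1}2>c(\ell+1)$, a contradiction.
\end{proof}

The \emph{block} $V_i$ is the set of vertices of the large simplices of type $i$. For $i\ne i'$, say that a vector $u$ \emph{joins} $i$ and $i'$ if one of the following holds:
\begin{itemize}
\item $u$ is a vertex in $V_i\cap V_{i'}$;
\item $u$ is the apex of a large prism whose bases have types $i$ and $i'$.
\end{itemize}
In either case, the two polynomials attached to any $\phi\in\PP_B$ agree at $t_u$. For a vertex this is clear. For a prism, the pairs of polynomials of degree at most $B$ that agree at $t_u$ lie in the space $\PP_B$ of the prism, by Lemma~\ref{lem:alg}(i) and (ii). They fill that space, since it has dimension $2B+1$.

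Let $\Pi$ be the set of joining vectors, up to scaling, and let $Z$ be the set of vertices in $\Pi$. Distinct types differ on some $\phi\in\PP_B$, so
\[m:=|\Pi|\le B\binom c2\le\ell.\]
Put $q=\prod_{u\in\Pi}u$. On our line, $q$ is a polynomial in $t$ with $m$ distinct roots.

A $c$-tuple $(\phi_i)$ of polynomials is \emph{matched} if $\phi_i(t_u)=\phi_{i'}(t_u)$ whenever $u$ joins $i$ and $i'$. A matched tuple defines a function on $V$, equal to $\phi_i$ on $V_i$. Let $\mathbf 1_I$ be the indicator tuple of a set $I$ of types.

\begin{claim}\label{cl:matched}
If $g\ge m$, then every matched tuple of degree at most $g$ lies in $\PP_g$.
\end{claim}
\begin{proof}
Such a tuple is a linear combination of tuples of two kinds. The first kind is $t^lq\mathbf 1_{\{i\}}$ with $l\le g-m$. The second is $(q/u)\mathbf 1_I$, where $I$ is a component of the graph of pairs joined by $u$. Indeed, subtracting tuples of the second kind makes every entry divisible by $q$.

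Both $q\mathbf 1_{\{i\}}$ and $(q/u)\mathbf 1_I$ are tuples $(\psi_i)$ of homogeneous elements of $\Sym\R^{d+1}$. In each of them, $u'$ divides $\psi_i-\psi_{i'}$ whenever $u'$ joins $i$ and $i'$.

Let $vw$ be an edge with $v\in V_i$ and $w\in V_{i'}$. Lemma~\ref{lem:edge} leads from $i$ to $i'$ through types that are joined by vectors of $\spn(v,w)$. Hence $\psi_i-\psi_{i'}\in(v,w)$. The claim follows from Lemma~\ref{lem:alg}(i) and (ii).
\end{proof}

The function $q\mathbf 1_{\{i\}}\in\PP_m$ has support $V_i\setminus Z$, which is nonempty since $L>m$. By (V), $|V_i\setminus Z|>d-m$. These sets are disjoint, so
\begin{equation}\label{eq:blocksize}
|V_i\cup Z|\le n-(c-1)(d-m)\le2d-K+c\ell.
\end{equation}

\begin{claim}\label{cl:separate}
Let $I$ be a set of types, and put $Y=Z\cup\bigcup_{i\in I}V_i$. A face of dimension at least $L-1$ with vertices in $Y$ lies in a face of codimension at most $2c+2$ with vertices in $Y$.
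\end{claim}
\begin{proof}
Let $G$ be maximal among the faces that contain the given face and have their vertices in $Y$. There are at least $\codim G$ faces having $G$ as a facet. Each of them meets $V\setminus Y$, and any two of them meet only in $G$.

The set $V\setminus Y$ is the support of a function in $\PP_m$, namely $q$ times the indicator of the types outside $I$. So by (V), each of these faces has more than $\dim G-m$ vertices outside $Y$. Therefore
\[(\dim G-m)\codim G\le n\le(c+1)d.\]
As $\dim G-m\ge4(c+1)$, we get $\codim G\le d/4$. Then $\dim G-m\ge d/2$, and the same inequality gives the claim.
\end{proof}

\begin{claim}\label{cl:shallow}
Suppose that $\phi\in\K^V$ satisfies \eqref{eq:moments} with $e=\ell$ for all faces of codimension at most $\ell$. Then $\phi$ is a matched tuple of degree at most $\ell$. In particular, $\phi\in\PP_\ell$.
\end{claim}
\begin{proof}
\textbf{The function $\phi$ is a polynomial on each block.} Take a large simplex of type $i$. By Claim~\ref{cl:separate}, it lies in a face $G$ of codimension at most $2c+2<\ell$ with vertices in $V_i\cup Z$. Put $D=\dim G$.

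Write $\Omega_G$, and the functions $\Omega_F$ of the facets $F$ of $G$, over the common denominator $\prod_{v\in V\cap G}v$. The numerators have no common irreducible factor. Indeed, such a factor divides $\adj_G$, so it is not a vertex. It would then divide every $\adj_F$, and so lie in $\bigcap_F\Sym\widehat F=\R$.

Hence, on our line, $\adj_G$ is coprime to a generic combination of the other numerators. These two polynomials have degrees $\sigma=f_0(G)-D-1$ and $\sigma+1$. By \eqref{eq:blocksize}, $\sigma\le D-1-\ell$. So their multiples span all the polynomials of degree at most $\sigma+D-1-\ell=f_0(G)-2-\ell$, without exceeding that degree.

By hypothesis, $\phi$ is orthogonal to the residue vectors of all the corresponding fractions. The orthogonal complement of these vectors has dimension $\ell+1$. It therefore consists of the polynomials of degree at most $\ell$, and $\phi$ is such a polynomial on $G$.

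By \eqref{eq:blocksize}, two such faces $G$ for the same type share more than $\ell$ vertices. So $\phi$ agrees on $V_i$ with a single polynomial $\phi_i$ of degree at most $\ell$.

\textbf{The tuple $(\phi_i)$ is matched.} The condition is clear at vertices. Let $u$ be the apex of a large prism whose bases have types $i\ne i'$. Extend the prism to a face $G$ by Claim~\ref{cl:separate}, with $I=\{i,i'\}$. Put $X=(V_i\cap G)\setminus Z$, and define a linear functional on polynomials by
\[\Lambda(g):=\sum_{v\in X}g(t_v)\,\omega_G(v).\]
Let $q_Z=\prod_{v\in Z}v$ and $f=q_Z(\phi_i-\phi_{i'})$. On $G$, the function $q_Z(\phi-\phi_{i'})$ equals $f$ on $X$ and vanishes elsewhere. So $\Lambda$ kills the multiples of $f$ of degree at most $d/2$. It also kills such multiples of $q$, because $q\mathbf 1_{\{i\}}\in\PP_m$.

Suppose that $\phi_i(t_u)\ne\phi_{i'}(t_u)$. Then $\gcd(f,q)$ divides $q/u$, and so $\Lambda(q/u)=0$.

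The spans of the lateral edges of the prism meet only in $u$, and there are more than $m$ of them. So some lateral edge $vw$ has no other element of $\Pi$ in its span. Name its ends so that $v\in X$; then $w\notin X$. As a function of $a$, the term of $\Lambda(q/u)$ at $v$ has a pole along the hyperplane $t_v=t_w$, and no other term does. Hence $\Lambda(q/u)\neq0$, a contradiction.

The last statement of the claim follows from Claim~\ref{cl:matched}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
(i) Let $X$ be a largest block, so that $|X|\ge n/c\ge d+\ell$. Proposition~\ref{prop:W} with $c=1$ gives
\[\delta_j(X)\ge\min(2j+1,|X|-e)=2j+1.\]
By Claim~\ref{cl:shallow}, a function in $\PP_j$ is a polynomial on $X$. Its degree is at most $j$, as we see on a large simplex. So the subspace $\omega_P\PP_j$ of $\F_j$, which has dimension $p_j$, restricts to a space of dimension $j+1$ on $X$. Hence $\delta_j-p_j\ge j$.

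(ii) For $\ell\le j\le d-1-\ell$, put
\[J_j=\sum_{i\le j-\ell}t^i\F_\ell\subseteq\F_j,\qquad\gamma(j)=\dim J_j-c(j+1)+A.\]
Multiplication by $t$ maps $J_j/J_{j-1}$ onto $J_{j+1}/J_j$. So $\gamma$ is a concave sequence of integers.

Part (i) gives $\gamma(\ell)\ge\ell$. Claim~\ref{cl:shallow} says that $J_{d-1-\ell}^\perp=\PP_\ell$, which gives $\gamma(d-1-\ell)=s_A$. If $\gamma$ increases strictly up to $j$, then $\gamma(j)\ge j$. Otherwise it does not increase after $j$, and $\gamma(j)\ge s_A$.
\end{proof}

\subsection{Final part of the proof}

Put $A_*=\binom c2$, so that $s=s_{c-1}$ and $s'=s_{A_*}$. For $c-1\le A\le A_*$, define
\begin{gather*}
\nu_A(i):=\max\{W_{c-1}(i),\ c(i+1)-A\},\\
p^A_e:=\begin{cases}\nu_A(e)&\text{if }j\ge s_A,\\ n-\nu_A(j)-j&\text{if }j\le s_A,\end{cases}
\qquad\Phi_A:=\sum_{e=0}^{d-1}(n-p_e^A)\,w_e,
\end{gather*}
where $w_e=\binom e{k-1}$. The weights $w_e$ are nondecreasing. When $e,j\ge c$, we have
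\[p^A_e=c(e+1)-A+(s_A-j)_+.\]
Lemma~\ref{lem:comb} shows that $\Phi_{A_*}=\beta_k$, and that $\Phi_A\ge\min(\alpha_k,\beta_k)$ for every $A$.

Let $P$ be as in Theorem~\ref{thm:main}. Write $p^*=p^{A_*}$ and $z=d-1-s'$. Both $z$ and $s'$ are large when $K$ is large. Proposition~\ref{prop:U} says that $p_e\le\max\{ce+1,\ n-U_c(j)\}$. Hence
\begin{equation}\label{eq:crude}
\begin{aligned}
p_e&\le ce+1&&\text{for }e\le z,\\
p_e&\le p_e^*+A_*&&\text{for all }e,\\
p_e&\le p_e^*&&\text{for }e\ge z+A_*.
\end{aligned}
\end{equation}
Assume that $f_k(P)<\beta_k$, since otherwise we are done. By Lemma~\ref{lem:fk},
\begin{equation}\label{eq:beats}
\sum_e(p_e-p_e^*)\,w_e>0.
\end{equation}
In each of the next two cases we choose $B\ge3$, put $\ell=c^2B$, and find an index $e_0$ with
\begin{equation}\label{eq:e0}
\ell\le e_0\le d/2,\qquad h_{e_0}\le c,\qquad p_{e_0}\ge c(e_0+1)-B.
\end{equation}

\smallskip
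\textbf{Case 1: $z\le d/3$.} This includes every $n\ge(c+\frac23)d$, and the argument does not depend on $k$. Take $B=\max(3,A_*)$.

Suppose that $p_e<p_e^*$ for $\ell\le e<z$, and that $p_e\le p^*_e$ for $e\ge z$. Since $z-\ell\ge A_*\ell$ and the weights are nondecreasing, this contradicts \eqref{eq:beats}. So there is an $e_0$ such that either $\ell\le e_0<z$ and $p_{e_0}\ge p^*_{e_0}$, or $z\le e_0<z+A_*$ and $p_{e_0}>p^*_{e_0}$.

If $h_{e_0}>c$, then Lemma~\ref{lem:alg}(iv) gives $p_e>p_e^*$ at $e=z+A_*$, against \eqref{eq:crude}. So \eqref{eq:e0} holds, and in fact $p_{e_0}\ge c(e_0+1)-A_*$.

\smallskip
\textbf{Case 2: $z>d/3$.} Here $k$ is fixed. The weights with $d/8\le e\le d/4$ make up a proportion of $\sum_ew_e$ that is bounded below in terms of $k$. By \eqref{eq:crude} and \eqref{eq:beats}, there is a constant $B=B(c,k)\ge3$ such that $p_{e_0}\ge c(e_0+1)-B$ for some $e_0\in[d/8,d/4]$.

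If $h_{e_0}>c$, then Lemma~\ref{lem:alg}(iv) gives $p_e>ce+1$ at $e=\lfloor d/3\rfloor$, against \eqref{eq:crude}. So \eqref{eq:e0} holds.

\smallskip
In both cases, Lemma~\ref{lem:alg}(iv) gives $h_e\le c$ for all $e\le e_0$. Write $p_\ell=c(\ell+1)-A$. Then
\[c-1\le A\le B,\qquad p_i\ge c(i+1)-A\quad\text{for }i\le\ell,\]
and $A\le A_*$ in Case 1. Proposition~\ref{prop:blocks} applies, and its part (ii) says that
\begin{equation}\label{eq:middle}
p_e\le c(e+1)-A+(s_A-j)_+\quad\text{whenever }e,j\ge\ell.
\end{equation}

\textbf{Suppose that $A>A_*$.} We are then in Case 2. By \eqref{eq:middle}, we have $p_e\le p_e^*-1$ for $\ell\le e\le z-2B$. These terms contribute at most $-\binom{z-2B}k+\binom\ell k$ to the sum in \eqref{eq:beats}, and this has order $-d^k$. By \eqref{eq:crude}, only boundedly many other terms are positive, and each is $O(d^{k-1})$. For large $K$ this contradicts \eqref{eq:beats}.

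\textbf{Hence $A\le A_*$.} By \eqref{eq:middle}, $p_e\le p_e^A$ whenever $e,j\ge\ell$. We pair the remaining indices as $i$ and $d-1-i$, with $i<\ell$. By \eqref{eq:crude} and Proposition~\ref{prop:blocks}(i),
\[\delta_i\ge\max\{W_{c-1}(i),p_i\}+i=\max\{\nu_A(i),p_i\}+i.\]
So the contribution of this pair to $\sum_e(p_e^A-p_e)w_e$ is at least
\[(p_i-\nu_A(i))_+\,w_{d-1-i}-(p_i-\nu_A(i))\,w_i\ge0.\]
Lemma~\ref{lem:fk} now gives $f_k(P)\ge\Phi_A\ge\min(\alpha_k,\beta_k)$. With the constructions of Section~\ref{sec:min}, this proves Theorem~\ref{thm:main}.\qed

\section{Conclusions}

Theorem~\ref{thm:main} leaves two parts of the linear range open.

The first is the bounded set of values of $n$ around each multiple of $d$. Simple polytopes with many different $g$-vectors occur there, and we make no claim about the minimum.

The second is the case in which $n<(c+\frac23)d$ and $k$ grows with $d$. Here \eqref{eq:crude} still gives, for every $k$,
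\[f_k(P)\ge\beta_k(n,d)-\binom c2\binom{z+\binom c2}{k}.\]
The obstacle to an exact result is that Lemma~\ref{lem:alg}(iv) controls $h_e$ only for $e\le d/2$, while these indices carry little weight when $k$ is large. We conjecture that the constant $K$ in Theorem~\ref{thm:main} can always be chosen independently of $k$.

\section{A combinatorial lemma}

\begin{lemma}\label{lem:comb}
In the range of Theorem~\ref{thm:main}, we have $\Phi_{c-1}=\alpha_k$ and $\Phi_{A_*}=\beta_k$. Moreover, $\Phi_A\ge\min(\alpha_k,\beta_k)$ for $c-1\le A\le A_*$.
\end{lemma}
\begin{proof}
The sequence $\nu_A$ is convex, vanishes at $-1$, and equals $c(i+1)-A$ for $i\ge c$. So $\nu_A(i)=\sum_{l=1}^c(i+1-a_l)_+$ for integers $a_l\ge0$ with sum $A$.

Put $p^A_{-1}=0$ and $p^A_d=n$. The difference $p^A_e-p^A_{e-1}$ then counts the intervals containing $e$ among the $c$ intervals $[a_l,d-a_l]$ and the interval $[d-s_A,d-1]$. Hence
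\[\Phi_A=\sum_{l=1}^c\left[\binom{d+1-a_l}{k+1}-\binom{a_l}{k+1}\right]+\binom d{k+1}-\binom{d-s_A}{k+1}.\]
For $A=c-1$ the $a_l$ are $0,1,\dots,1$, and for $A=A_*$ they are $0,1,\dots,c-1$. This proves the first statement.

The sequence $c(i+1)-W_{c-1}(i)$ increases strictly until it reaches $A_*$. For $A<A_*$, let $i_A$ be the least $i$ at which it exceeds $A$. Passing from $A$ to $A+1$ raises one $a_l$ from $i_A$ to $i_A+1$, and $i_{A+1}\in\{i_A,i_A+1\}$. Thus $\Phi_{A+1}-\Phi_A=x_A-y_A$, where
\[x_A=\binom{d-s_A-1}{k}+\binom{d-s_A-2}{k},\qquad y_A=\binom{d-i_A}{k}+\binom{i_A}{k}.\]
Put $\theta=(1-k/(d-i_A))_+$. Then $y_{A+1}\ge\theta y_A$. Since $d-s_A-1\le d-i_A$, we also have $x_{A+1}\le\theta x_A$. So $x_A\le y_A$ implies $x_{A+1}\le y_{A+1}$. Once the sequence $\Phi_A$ stops increasing, it never increases again, and its minimum is therefore attained at an end.
\end{proof}

\end{document}
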